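\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{a4,amssymb,amsfonts,theorem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\noindent\textit{#1.}}{\hfill q.e.d.\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\sn}{\operatorname{sn}_{\kappa}}
\newcommand{\cs}{\operatorname{cs}_{\kappa}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\slc}{\mathfrak{sl}_2(\C)}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hol}{\operatorname{hol}}
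\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{An elementary proof of local rigidity\\ for 3-dimensional cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of H.~Weiss on the first
$L^2$-cohomology of hyperbolic, Euclidean and spherical cone-3-manifolds with
cone-angles $\leq\pi$. The spectral theory of conical operators is replaced by
two estimates for a closed and coclosed $1$-form: one along the edges, from
Fourier series on a circle, and one at the vertices, from completing a square.
No analysis on the links of the vertices is needed. We also give a short
deduction of local rigidity in the hyperbolic and the spherical case.
\end{abstract}

\section{Introduction}

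A cone-3-manifold $C$ of curvature $\kappa$ is a closed $3$-manifold with a
metric which is Riemannian of constant curvature $\kappa$ away from a geodesic
graph $\Sigma$ and conical along $\Sigma$. The total angle around an edge of
$\Sigma$ is its cone-angle, and $M=C\setminus\Sigma$ is the smooth part of $C$.
Deforming such metrics by varying the cone-angles is a basic step in the proof
of the Orbifold Theorem, cf.~\cite{BLP} and \cite{CHK}, where the angles are at
most $\pi$ and $\Sigma$ may have vertices.

For hyperbolic cone-manifolds without vertices and with cone-angles $\leq2\pi$,
local rigidity is due to C.~Hodgson and S.~Kerckhoff, cf.~\cite{HK}. H.~Weiss
treated vertices, for cone-angles $\leq\pi$ and in all three geometries,
cf.~\cite{We1}. His proof uses the $L^2$-Hodge theory of \cite{Ch} and the
theory of regular singular operators of \cite{BS}, first on the singular links
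and then on $C$, together with an eigenvalue estimate on the links. Later
proofs by Weiss \cite{We2} in the hyperbolic case, and by R.~Mazzeo and
G.~Montcouquiol \cite{MaM} in the hyperbolic and the Euclidean case, reach all
cone-angles $<2\pi$ by means of finer singular elliptic theory. We do not
consider that range here. For the related infinitesimal Stoker problem for
convex Euclidean polytopes there is now a short polyhedral argument,
cf.~\cite{Win}.

Our aim is an elementary proof of the main theorem of \cite{We1}. Here
$H^1_{L^2}$ is the space of smooth closed $1$-forms in $L^2$, modulo those of
the form $ds$ with $s$ smooth and in $L^2$.

\begin{thm}\label{main}
Suppose that the cone-3-manifold $C$ has curvature $\kappa\in\{-1,0,1\}$ and
cone-angles $\leq\pi$, and let $\E$ be the flat bundle of infinitesimal
isometries over $M$. If $\kappa=\pm1$, then
$$
H^1_{L^2}(M,\E)=0\,.
$$
If $\kappa=0$ and $\E_{trans}\subset\E$ is the subbundle of infinitesimal
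translations, then passing to cohomology classes is an isomorphism
$$
\{\omega\in\Omega^1(M,\E_{trans})\,\vert\,\nabla\omega=0\}\cong H^1_{L^2}(M,\E_{trans})\,.
$$
\end{thm}

As in \cite{HK} and \cite{We1}, we represent a class by a closed and coclosed
form $\eta\in L^2$ and apply a Weitzenb\"ock formula. The difficulty is to show
that $\eta$ can be cut off near $\Sigma$ at no cost. We do this in two steps.

Near an edge we split $\eta$ into its rotational average and a remainder. The
average does not see the cone-angle, so it is a smooth form on an ordinary
tube. The remainder has angular frequencies at least $2\pi/\alpha\geq2$, of
which the connection can cancel at most $1$, up to a small error. This gives a
Hardy inequality, and one integration by parts shows that the integral of
$|\eta|^2$ over the $\eps$-tube is $O(\eps^2)$. The angle bound enters the proof
of Theorem \ref{main} only here.

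Once the edges are dealt with, the Weitzenb\"ock formula holds for cut-off
functions which vanish only near the vertices. The matrix $\nabla\eta$ is
symmetric and trace-free up to lower order terms, and this gives enough room to
prove $\eta/\rho\in L^2$, where $\rho$ is the distance to the vertices. The
argument is radial and uses nothing about the links.

Thus selfadjoint extensions, compact embeddings, spectra of links and
asymptotic expansions all disappear. The only result on elliptic equations we
use is interior regularity on a smooth manifold.

The individual devices are known. The description of $\E$ by complex vector
fields follows \cite{HK}, and the hyperbolic Weitzenb\"ock formula is that of
\cite{MM}. The weighted identity used along the edges is Agmon's,
cf.~\cite{Ag}. I.~Mondello \cite{Mon} justified the Bochner formula for
functions on stratified spaces by a gradient estimate and cut-off functions.
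The inequality used at the vertices is the one behind the refined Kato
inequality, cf.~\cite{CGH}, which has been used to improve decay rates in
\cite{BKN} and \cite{ChS}, among others.

We also derive the rigidity theorems of \cite{We1}. Let $\mu_1,\ldots,\mu_N$ be
meridians of the edges of $\Sigma$, closed edges included. Let $R(\pi_1M,G)$ be
the space of representations in $G$, let $X(\pi_1M,G)$ be its quotient by
conjugation, and let $t_\gamma$ be the trace function of $\gamma\in\pi_1M$. By
\cite{Cul} the holonomy lifts to a representation $\hol$ in $\SL_2(\C)$ if
$\kappa=-1$, and to a pair $(\hol_1,\hol_2)$ of representations in $\SU(2)$ if
$\kappa=1$. We call $C$ Seifert fibered if it has a Seifert fibration in which
each component of $\Sigma$ is a fiber.

\begin{thm}\label{traces}
Suppose that $C$ has cone-angles $\leq\pi$, and put
$t=(t_{\mu_1},\ldots,t_{\mu_N})$.
\begin{enumerate}
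\item If $C$ is hyperbolic, then $t:X(\pi_1M,\SL_2(\C))\to\C^N$ is locally
biholomorphic at $[\hol]$.
\item If $C$ is spherical and not Seifert fibered, then
$t:X(\pi_1M,\SU(2))\to\R^N$ is a local diffeomorphism at $[\hol_1]$ and at
$[\hol_2]$.
\end{enumerate}
\end{thm}

\begin{cor}[local rigidity]\label{rigidity}
In both cases the cone-manifold structures of curvature $\kappa$ on
$(C,\Sigma)$ close to the given one are parametrized by their cone-angles.
\end{cor}

Sections \ref{cone}--\ref{bochner} contain the proof of Theorem \ref{main}, and
Section \ref{deform} the deduction of Theorem \ref{traces} and Corollary
\ref{rigidity}.

\section{Cone-manifolds}\label{cone}

\subsection{Local models}

We take $C$ to be compact, connected and oriented, and refer to \cite{CHK} for
foundations. Let $(\sn,\cs)$ be $(\sinh,\cosh)$, $(\operatorname{id},1)$ or
$(\sin,\cos)$ for $\kappa=-1,0,1$. Let $V$ be the finite set of vertices of
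$\Sigma$, and write $r$ and $\rho$ for the distances to $\Sigma$ and to $V$.
Near a point of $\Sigma\setminus V$ the metric on $M$ is
\begin{equation}\label{edgemodel}
dr^2+\sn^2(r)\,d\theta^2+\cs^2(r)\,dz^2,\qquad\theta\in\R/\alpha\Z\,,
\end{equation}
where $\alpha$ is the cone-angle. Near a vertex it is
\begin{equation}\label{vertexmodel}
d\rho^2+\sn^2(\rho)\,g^S,
\end{equation}
where $(S,g^S)$ is the smooth part of a spherical cone-surface, the link. All
cone-angles are assumed to be $\leq\pi$. The link of a vertex is then the
double of a spherical triangle, so that $\Sigma$ is trivalent; we need this
only in Section \ref{deform}.

The set $\{r<\delta\}$ has volume $O(\delta^2)$. We will use the Lipschitz
function
$$
\tau_\delta=\min\{1,(r/\delta-1)_+\}\,.
$$
It has compact support in $M$ and equals $1$ for $r\geq2\delta$, and
$|d\tau_\delta|\leq1/\delta$. The letter $c$ denotes constants which may change
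from line to line, and $\|\cdot\|$ is the $L^2$-norm.

\subsection{Infinitesimal isometries}

The bundle $\E=\mathfrak{so}(TM)\oplus TM$ has a flat connection whose local
parallel sections are the pairs $(\nabla X,X)$ with $X$ a Killing field. Write
the elements of $\mathfrak{so}(TM)$ as cross products $w\times\cdot\,$. Then the
metric on $\E$ is $|w|^2+|X|^2$, and the Killing equations give
$$
\nabla^{\E}_Y(w,X)=(\nabla_Yw+\kappa\,Y\times X,\ \nabla_YX+Y\times w)\,.
$$
For $\lambda\in\C$ with $\lambda^2=\kappa$, let $E_\lambda$ be the hermitian
bundle $TM\otimes\C$ with the connection
$$
\nabla^\lambda_Ys=\nabla_Ys+\lambda\,Y\times s\,.
$$
The map $(w,X)\mapsto w+\lambda X$ intertwines $\nabla^{\E}$ and
$\nabla^\lambda$. Hence, as flat bundles and with metrics that agree up to a
constant factor,
$$
\E\cong E_i\ \ (\kappa=-1),\qquad
\E\otimes\C\cong E_1\oplus E_{-1}\ \ (\kappa=1),\qquad
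\E_{trans}\otimes\C=E_0\ \ (\kappa=0).
$$
So it suffices to prove Theorem \ref{main} for $E=E_\lambda$ with
$\lambda\in\{i,0,\pm1\}$. We write $d$ for the exterior derivative on
$E$-valued forms and $d^t$ for its formal adjoint. Note that
$|a\times s|\leq|a||s|$ also for complex vectors.

\section{Analysis on cone-manifolds}

Our object of study is the space
$$
\Harm=\{\eta\in\Omega^1(M,E)\,\vert\,\eta\in L^2,\ d\eta=0,\ d^t\eta=0\}\,.
$$
No boundary condition is imposed at $\Sigma$.

\subsection{Hodge theory}

\begin{lemma}\label{primitive}
A smooth section $s$ of $E$ with $ds\in L^2$ is itself in $L^2$.
\end{lemma}
\begin{pf}
Put $(u,k)=(r,1)$ in the model \eqref{edgemodel} and $(u,k)=(\rho,2)$ in the
model \eqref{vertexmodel}, so that the volume density is comparable to $u^k$.
On a radial segment $0<u\leq R$ we have $|\partial_u|s||\leq|ds|+|s|$. The
inequalities of Gronwall and Cauchy-Schwarz give
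$$
u^k|s|^2(u)\leq c\,\Bigl(|s|^2(R)+\int_0^R|ds|^2(v)\,v^k\,dv\Bigr).
$$
Integrating over $u$ and over the segments, we see that $s$ is in $L^2$ on
$\{u<R\}$ if it is in $L^2$ on $\{u=R\}$. Near a point of $\Sigma\setminus V$
the latter set is a cylinder with compact closure in $M$. Thus $s$ is in $L^2$
outside any neighbourhood of $V$. It is then in $L^2$ on almost every small
sphere around a vertex, and the same inequality applies there.
\end{pf}

\begin{prop}\label{hodge}
Every class in $H^1_{L^2}(M,E)$ has a representative in $\Harm$.
\end{prop}
\begin{pf}
Let $\omega\in L^2$ be smooth and closed. Write $\omega=\eta+\beta$, where
$\beta$ lies in the $L^2$-closure of $d\,\Omega^0_{cp}(M,E)$ and $\eta$ is
orthogonal to this space. Then $\eta$ is weakly closed and coclosed. By interior
regularity $\eta\in\Harm$, and $\beta$ is smooth and closed. As an $L^2$-limit
of exact forms, $\beta$ satisfies $\int_M\beta\wedge\psi=0$ for every closed
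$\psi\in\Omega^2_{cp}(M,E^*)$. By Poincar\'e duality,
$H^1(M,E)\cong H^2_{cp}(M,E^*)^*$, we get $\beta=ds$ with $s$ smooth. Lemma
\ref{primitive} shows that $s\in L^2$.
\end{pf}

\subsection{Decay along the edges}

\begin{prop}\label{edge}
Let $\eta\in\Harm$. Every point of $\Sigma\setminus V$ has a neighbourhood $U'$
such that
$$
\int_{U'\cap\{r<\eps\}}|\eta|^2=O(\eps^2)\qquad\text{as }\eps\to0\,.
$$
\end{prop}
\begin{pf}
Use the model \eqref{edgemodel} on $U=\{0<r<R,\ |z|<R\}$ with $R$ small, and
let $U'=\{r<R/2,\ |z|<R/2\}$. Express all sections and forms in the positively
oriented orthonormal frame $e_r,e_\theta,e_z$. The coefficients of $d$ and
$d^t$ then depend only on $r$. Write $\eta=\eta_0+\eta_1$, where $\eta_0$ is
obtained by averaging the components over $\theta$. Both summands are closed,
coclosed and in $L^2(U)$, and we estimate them separately.

\medskip
\noindent\emph{Step 1: $\eta_0$ is bounded on $U'$.} The components of $\eta_0$
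do not depend on $\theta$, and the equations do not involve $\alpha$. We may
therefore regard $\eta_0$ as an $L^2$-solution of $(d+d^t)\eta_0=0$ on the tube
with $\alpha=2\pi$, that is, on a smooth tube with its axis removed. Let $\psi$
be a test form on the whole tube. Testing the equation against
$\tau_\delta\psi$ produces an error term bounded by
$$
\frac{c}{\delta}\int_{\{r<2\delta\}}|\eta_0|\leq c\,\|\eta_0\|_{L^2(\{r<2\delta\})}\longrightarrow0\,.
$$
So the equation holds weakly across the axis, and $\eta_0$ is smooth there by
interior regularity. In particular it satisfies the asserted estimate.

\medskip
\noindent\emph{Step 2: a Hardy inequality and a primitive for $\eta_1$.} In our
frame
$$
\nabla^\lambda_{\partial_\theta}\sigma=\partial_\theta\sigma+a\times\sigma,\qquad
a=\cs(r)\,e_z+\lambda\sn(r)\,e_\theta,\qquad|a|=1+O(r^2)\,.
$$
A section $\sigma$ of average zero contains only Fourier modes $e^{im\theta}$
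with $m\in\frac{2\pi}{\alpha}\Z\setminus\{0\}$. Since $\alpha\leq\pi$, these
satisfy $|m|\geq2$. On such a mode $\nabla^\lambda_{\partial_\theta}$ acts by
the matrix $im+a\times\cdot\,$, which multiplies the length of every vector by
at least $|m|-|a|\geq1-cr^2$. Hence, for small $R$, the operator
$\nabla^\lambda_{\partial_\theta}$ is bijective on smooth sections of average
zero. Moreover $|\partial_\theta|=\sn(r)=r(1+O(r^2))$, so on each circle
$\{r,z\text{ constant}\}$ these sections satisfy
\begin{equation}\label{hardy}
\int|d\sigma|^2\,d\theta\ \geq\ \Bigl(\frac1{r^2}-c\Bigr)\int|\sigma|^2\,d\theta\ \geq\ \frac1{2r^2}\int|\sigma|^2\,d\theta\,.
\end{equation}
Let $s$ be the section of average zero with
$\nabla^\lambda_{\partial_\theta}s=\eta_1(\partial_\theta)$. The form
$\beta=\eta_1-ds$ is closed, has average zero, and vanishes on
$\partial_\theta$. Closedness gives
$\nabla^\lambda_{\partial_\theta}(\beta(\partial_r))=\nabla^\lambda_{\partial_\theta}(\beta(\partial_z))=0$,
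and so $\beta=0$. Thus $\eta_1=ds$, and \eqref{hardy} shows that
$s/r\in L^2(U)$.

\medskip
\noindent\emph{Step 3: the estimate for $\eta_1$.} Choose a smooth function
$\varphi(r,z)$ with values in $[0,1]$ which equals $1$ on $U'$, vanishes near
$r=R$ and near $|z|=R$, and does not depend on $r$ for $r\leq R/2$. For
$\eps<R/2$ put
$$
f=\frac{\varphi}{\max\{r,\eps\}}\,.
$$
Since $d^t\eta_1=0$, we have
$\int_U\langle ds,d(\tau_\delta f^2s)\rangle=0$. We may let $\delta\to0$,
because $|d\tau_\delta|\leq2/r$ and $s/r\in L^2(U)$. With the pointwise identity
$\Re\langle ds,d(f^2s)\rangle=|d(fs)|^2-|df|^2|s|^2$ we obtain
\begin{equation}\label{agmon}
\int_U|d(fs)|^2=\int_U|df|^2|s|^2\,.
\end{equation}
With $c$ independent of $\eps$,
$$
|df|^2\leq\frac{f^2}{r^2}+\frac{c}{r^2}\quad\text{for }r>\eps,\qquad\quad
|df|^2\leq\frac{c}{r^2}\quad\text{for }r<\eps\,.
$$
On $\{r>\eps\}$ we apply the first inequality in \eqref{hardy} to $\sigma=fs$.
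The terms $f^2|s|^2/r^2$ on the two sides of \eqref{agmon} cancel. As
$f\leq1/r$, we are left with
$$
\int_{U\cap\{r<\eps\}}|d(fs)|^2\leq c\int_U\frac{|s|^2}{r^2}\,.
$$
The right-hand side does not depend on $\eps$, and $d(fs)=\eta_1/\eps$ on
$U'\cap\{r<\eps\}$.
\end{pf}

Let $\chi_n$ be the function on $M$ which is $0$ for $r\leq4^{-n}$, is $1$ for
$r\geq2^{-n}$, and is affine in $\log r$ in between.

\begin{cor}\label{logcutoff}
If $\eta\in\Harm$ and $K\subset C\setminus V$ is compact, then
$\int_K|d\chi_n|^2|\eta|^2\to0$.
\end{cor}
\begin{pf}
Finitely many of the sets $U'$ cover $K\cap\Sigma$. Therefore
$\int_{K\cap\{r<\eps\}}|\eta|^2=O(\eps^2)$. Since $|d\chi_n|\leq c/(nr)$, each
of the $n$ dyadic shells between $4^{-n}$ and $2^{-n}$ contributes $O(n^{-2})$.
\end{pf}

\section{The Bochner technique}\label{bochner}

\subsection{Weitzenb\"ock formulas}

Let $\hn$ be the unitary part of $\nabla^\lambda$. It is $\nabla^\lambda$ itself
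if $\kappa\geq0$, and the Levi-Civita connection if $\kappa=-1$. We couple it
with the Levi-Civita connection on $T^*M$.

\begin{lemma}\label{weitzenboeck}
There is a constant $c_0$, equal to $0$ if $\kappa\geq0$, such that every
compactly supported Lipschitz $1$-form $\phi$ with values in $E$ satisfies
\begin{align*}
\|\hn\phi\|^2&\leq\|d\phi\|^2+\|d^t\phi\|^2+c_0\|\phi\|^2,\\
|\kappa|\,\|\phi\|^2&\leq\|d\phi\|^2+\|d^t\phi\|^2.
\end{align*}
\end{lemma}
\begin{pf}
By approximation we may take $\phi$ smooth. If $\kappa\geq0$, the bundle is
unitarily flat and Bochner's formula reads
$\|d\phi\|^2+\|d^t\phi\|^2=\|\hn\phi\|^2+2\kappa\|\phi\|^2$.

For $\kappa=-1$ we recall the computation of \cite{MM}. Let $e_1,e_2,e_3$ be an
oriented orthonormal frame and let $A_j=i\,e_j\times\cdot\,$, which is
hermitian. Then $d=\D+T$ with $\D=\sum e^j\wedge\nabla_{e_j}$ and
$T=\sum e^j\wedge A_j$. As $T$ is parallel,
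$T^t\D+\D T^t=\sum A_j\nabla_{e_j}$. This operator is formally skew-adjoint, so
the mixed terms drop out and
$$
\|d\phi\|^2+\|d^t\phi\|^2=\|\D\phi\|^2+\|\D^t\phi\|^2+\|T\phi\|^2+\|T^t\phi\|^2.
$$
By Bochner's formula the first two terms differ from $\|\hn\phi\|^2$ by a
curvature term, which is bounded by $c_0\|\phi\|^2$. This gives the first
inequality. If we view $\phi$ as a $3\times3$ matrix, then $\star T\phi$ is the
matrix $i\,(\tr\phi\cdot\operatorname{id}-\phi^{\top})$. Hence
$|T\phi|^2=|\phi|^2+|\tr\phi|^2$, which gives the second.
\end{pf}

\begin{cor}\label{localized}
Let $\eta\in\Harm$, and let $f$ be a real Lipschitz function on $C$ which
vanishes near $V$. Then
\begin{align}
\|\hn(f\eta)\|^2&\leq\int_M|df|^2|\eta|^2+c_0\|f\eta\|^2,\label{first}\\
|\kappa|\,\|f\eta\|^2&\leq\int_M|df|^2|\eta|^2.\label{second}
\end{align}
\end{cor}
\begin{pf}
For $\phi=\chi_nf\eta$ we have
$|d\phi|^2+|d^t\phi|^2=|d(\chi_nf)|^2|\eta|^2$, since $\eta$ is closed and
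coclosed. By Corollary \ref{logcutoff} the integral of this tends to
$\int_M|df|^2|\eta|^2$. Now apply Lemma \ref{weitzenboeck} and Fatou's lemma.
\end{pf}

\subsection{Decay at the vertices}

\begin{prop}\label{vertex}
If $\eta\in\Harm$ and $V\neq\varnothing$, then $\eta/\rho\in L^2$.
\end{prop}
\begin{pf}
Fix a small $R$ such that $\eta$ is square integrable on $\{\rho=R\}$. Put
$B=M\cap\{\rho<R\}$, and denote radial derivatives by a prime, so that
$\eta'=\hn_{\partial_\rho}\eta$.

We begin with a pointwise inequality. Take an orthonormal frame with
$e_1=\partial_\rho$ and put $P_{jk}=(\hn_{e_j}\eta)(e_k)$. The equations
$d\eta=0$ and $d^t\eta=0$ say that $P$ is symmetric and trace-free up to an
error bounded by $c|\eta|$. For a symmetric trace-free $P$ we have
$|P_{22}|^2+|P_{33}|^2\geq\frac12|P_{11}|^2$, and therefore
$|P|^2\geq\frac32\sum_k|P_{1k}|^2$. Lowering $\frac32$ to absorb the error, we
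get
\begin{equation}\label{kato}
|\hn\eta|^2\geq\tfrac43|\eta'|^2-c|\eta|^2\qquad\text{on }B.
\end{equation}

For $\eps<R$ let $f=\min\{\rho,\eps\}$. Inequality \eqref{first} holds for
$(f-\delta)_+$, and letting $\delta\to0$ shows by Fatou's lemma that it holds
for $f$. In particular $f\hn\eta\in L^2$. We expand $|\hn(f\eta)|^2$, cancel the
term $|df|^2|\eta|^2$, and use \eqref{kato} and $f\leq\eps$. The result is
\begin{equation}\label{one}
\int_B\Bigl(\tfrac43f^2|\eta'|^2+2ff'\Re\langle\eta',\eta\rangle\Bigr)\leq c\,\eps^2.
\end{equation}
Here and below $c$ may depend on $\eta$ and $R$, but not on $\eps$.

Next consider the non-negative function $G=\rho^{-1}f^2|\eta|^2\sn^2(\rho)$.
Since $f\leq\rho$ and $f\eta'\in L^2$, its derivative $G'$ is integrable over
$(0,R)\times S$ for each link $S$. Along almost every ray
$\int_0^RG'\,d\rho\leq G(R)$, and $\int_SG(R)\leq c\,\eps^2$. As
$\cs(\rho)/\sn(\rho)=1/\rho+O(\rho)$, this gives
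\begin{equation}\label{two}
\int_B\Bigl(\Bigl(\frac{2ff'}{\rho}+\frac{f^2}{\rho^2}\Bigr)|\eta|^2
+\frac{2f^2}{\rho}\Re\langle\eta',\eta\rangle\Bigr)\leq c\,\eps^2.
\end{equation}

Now add \eqref{one} and \eqref{two}, and write $\xi=\rho\eta'$. For $\rho<\eps$
the integrand is
$$
\tfrac43|\xi|^2+4\Re\langle\xi,\eta\rangle+3|\eta|^2=\tfrac13|2\xi+3\eta|^2\geq0\,.
$$
For $\rho>\eps$ it is $\eps^2/\rho^2$ times
$$
\tfrac43|\xi|^2+2\Re\langle\xi,\eta\rangle+|\eta|^2
=\tfrac43\bigl|\xi+\tfrac34\eta\bigr|^2+\tfrac14|\eta|^2\geq\tfrac14|\eta|^2.
$$
Hence $\int_{\{\eps<\rho<R\}}|\eta|^2/\rho^2\leq c$ for every $\eps$.
\end{pf}

\subsection{A vanishing theorem}

\begin{pf}[Proof of Theorem \ref{main}]
Let $\eta\in\Harm$. Put $f_\delta=\min\{1,(\rho/\delta-1)_+\}$, or $f_\delta=1$
if there are no vertices. By Proposition \ref{vertex},
$$
\int_M|df_\delta|^2|\eta|^2\leq4\int_{\{\rho<2\delta\}}\frac{|\eta|^2}{\rho^2}\longrightarrow0\qquad\text{as }\delta\to0\,.
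$$
If $\kappa=\pm1$, then \eqref{second} gives $\eta=0$. So $H^1_{L^2}(M,E)=0$ by
Proposition \ref{hodge}.

If $\kappa=0$, then \eqref{first} with $c_0=0$ gives $\nabla\eta=0$.
Conversely, a parallel form is closed, coclosed and bounded. Thus $\Harm$ is the
space of parallel forms, and it surjects onto $H^1_{L^2}(M,E)$. Finally, suppose
that a parallel form $\eta$ equals $ds$ with $s\in L^2$. From
$\int_M\langle\eta,d(\tau_\delta s)\rangle=0$ we get
$$
\int_M\tau_\delta|\eta|^2\leq\frac c\delta\int_{\{r<2\delta\}}|s|
\leq c\,\|s\|_{L^2(\{r<2\delta\})}\longrightarrow0\,,
$$
so $\eta=0$.
\end{pf}

\section{Deformation theory}\label{deform}

Let now $\kappa=\pm1$ and $\Gamma=\pi_1M$. To treat both cases together, let
$h:\Gamma\to\SL_2(\C)$ be $\hol$ if $\kappa=-1$, and one of $\hol_1,\hol_2$ if
$\kappa=1$. The flat bundle $F$ associated with $\Ad\circ h$ on $\slc$ is $\E$
in the first case and a parallel summand of $\E\otimes\C$ in the second. In both
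cases $H^1_{L^2}(M,F)=0$.

Let $Z^1$ and $B^1$ be the spaces of cocycles and coboundaries of $\Gamma$ with
coefficients in $\Ad\circ h$, so that $H^1(M,F)=Z^1/B^1$. The differential of
$t_\gamma$ at $h$ is $dt_\gamma(z)=\tr(z(\gamma)h(\gamma))$. It vanishes on
$B^1$.

\subsection{Cohomology computations}

\begin{lemma}\label{pants}
Let $\Gamma_v$ be the fundamental group of the smooth part of a small ball
around a vertex. Then $h(\Gamma_v)$ is non-abelian, and the differentials of the
traces of the three meridians define an isomorphism
$H^1(\Gamma_v,\slc)\to\C^3$.
\end{lemma}
\begin{pf}
The group $\Gamma_v$ is free on two meridians, whose product is the inverse of
the third. Their images $A$ and $B$ lie in a conjugate of $\SU(2)$ and cover
non-trivial rotations about two vertices of a spherical triangle. The axes are
distinct, so $AB\neq BA$.

A cocycle is an arbitrary pair $(a,b)\in\slc^2$, and the three differentials are
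$$
\tr(aA),\qquad\tr(bB),\qquad\tr(aAB)+\tr(bBA)\,.
$$
A linear relation with coefficients $c_1,c_2,c_3$ means that $c_1A+c_3AB$ and
$c_2B+c_3BA$ are scalar matrices. Then $c_3=0$, since otherwise $B$ would commute
with $A$, and hence $c_1=c_2=0$. So the common kernel of the differentials has
dimension $3$. The coboundaries also have dimension $3$, because no non-zero
element of $\slc$ commutes with both $A$ and $B$.
\end{pf}

\begin{prop}\label{infinitesimal}
If $z\in Z^1$ and $dt_{\mu_j}(z)=0$ for all $j$, then $z\in B^1$.
\end{prop}
\begin{pf}
Represent $z$ by a closed form $\omega\in\Omega^1(M,F)$. For $A=h(\mu_j)\neq\pm1$
the image of $1-\Ad A$ is contained in $\{a\in\slc\,\vert\,\tr(aA)=0\}$, and both
spaces have dimension $2$. So $z$ is a coboundary on $\langle\mu_j\rangle$. By
Lemma \ref{pants} it is also a coboundary on each $\Gamma_v$. Therefore $C$ is
covered by finitely many small balls $U_k$ such that $\omega=ds_k$ on
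$U_k\cap M$.

Take a subordinate Lipschitz partition of unity $\psi_k$ which is smooth on $M$,
for instance by normalizing radial bump functions. On $U_l\cap M$ we have
$$
\omega-d\Bigl(\sum_k\psi_ks_k\Bigr)=-\sum_kd\psi_k\otimes(s_k-s_l)\,.
$$
Each $\sigma=s_k-s_l$ is parallel, so $|d|\sigma||\leq c|\sigma|$. Any two points
in the smooth part of a small ball are joined there by a path of bounded length.
Hence $\sigma$ is bounded near each point of $U_k\cap U_l$, singular or not. Thus
$\omega$ is cohomologous to a bounded form, which is exact by Theorem
\ref{main}.
\end{pf}

\subsection{Local structure of the representation variety}

The next lemma and the idea of its proof are taken from \cite{We1}.

\begin{lemma}\label{irreducible}
Under the hypotheses of Theorem \ref{traces}, $h$ is irreducible.
\end{lemma}
\begin{pf}
Suppose that $h$ is reducible. If $\kappa=-1$, the holonomy fixes a point at
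infinity. The unit vectors pointing to it define a vector field $Y$ on $M$ with
$\Div Y=-2$. Then $2\int_M\tau_\delta=\int_Md\tau_\delta(Y)=O(\delta)$, which is
absurd.

If $\kappa=1$, then $h$ is abelian, so $V=\varnothing$ by Lemma \ref{pants}. An
$h$-invariant vector in $\su(2)$ defines a Killing field $Y$ on $M$ of constant
non-zero length. Near an edge, every Killing field is invariant under the
holonomy of the meridian and is therefore a linear combination of
$\partial_\theta$ and $\partial_z$. So $Y$ generates an isometric flow on $C$
which preserves $\Sigma$. The closure of this flow in the compact Lie group of
isometries of $M$ is a torus. In its Lie algebra we approximate $Y$ by the
generator of a circle, which again has no zeros on $C$. The orbits of this circle
form a Seifert fibration in which the components of $\Sigma$ are fibers, contrary
to the hypothesis.
\end{pf}

We use Thurston's dimension bound, cf.~\cite[Prop.~3.2.1 and Cor.~1.5.3]{CS}.
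\textsl{Let $W$ be a compact orientable $3$-manifold whose boundary contains $q$
tori. Let $h:\pi_1W\to\SL_2(\C)$ be irreducible and map no boundary torus group
into $\{\pm1\}$. Then every irreducible component of $R(\pi_1W,\SL_2(\C))$
through $h$ has dimension at least $q-3\chi(W)+3$.}

\begin{prop}\label{smooth}
Under the hypotheses of Theorem \ref{traces}, $R(\Gamma,\SL_2(\C))$ is a complex
manifold near $h$ with tangent space $Z^1$, and $dt:Z^1/B^1\to\C^N$ is an
isomorphism.
\end{prop}
\begin{pf}
Let $W$ be the complement of an open regular neighbourhood of $\Sigma$. Then $q$
is the number of circle components of $\Sigma$. Since $\Sigma$ is trivalent,
$\chi(W)=\frac12\chi(\partial W)=\chi(\Sigma)=-\frac13(N-q)$. The meridians are
not mapped to $\pm1$, so Thurston's bound applies and equals $N+3$. On the other
hand, $\dim B^1=3$ by Lemma \ref{irreducible}, and so $\dim Z^1\leq N+3$ by
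Proposition \ref{infinitesimal}.

Now $Z^1$ is the common kernel of the differentials of the equations defining
$R(\Gamma,\SL_2(\C))$, cf.~\cite{Wei}. By the implicit function theorem, this
variety lies near $h$ in a complex manifold with tangent space $Z^1$. Comparing
dimensions, we find that the two coincide near $h$ and that $\dim Z^1=N+3$.
\end{pf}

\subsection{Local rigidity}

\begin{pf}[Proof of Theorem \ref{traces}]
Let $G=\SL_2(\C)$ if $\kappa=-1$ and $G=\SU(2)$ if $\kappa=1$. In the second case
$R(\Gamma,G)$ is the fixed set of the involution of $R(\Gamma,\SL_2(\C))$ induced
by $A\mapsto(A^*)^{-1}$. It is therefore a real submanifold near $h$, with tangent
space the real form $Z^1(\Gamma,\su(2))$ of $Z^1$. So Proposition \ref{smooth}
holds for $\SU(2)$ as well, with $\R$ in place of $\C$.

Choose a small submanifold $L\subset R(\Gamma,G)$ through $h$, complex if
$\kappa=-1$, whose tangent space is complementary to the coboundaries. Then $t$
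is a coordinate system on $L$. The conjugation map $G\times L\to R(\Gamma,G)$ is
a submersion, so the map $L\to X(\Gamma,G)$ is open. It is injective, since $t$
is invariant under conjugation. Thus $L$ is a chart of $X(\Gamma,G)$ around
$[h]$, and the theorem follows.
\end{pf}

The passage from traces to cone-angles is the customary one, cf.~\cite{HK} and
\cite{We1}. It uses the holonomy theorem, cf.~\cite{Gol} and \cite{CHK}: on a
compact manifold with boundary, every representation close to the holonomy of a
geometric structure is the holonomy of a nearby structure, which is unique up to
isotopy and thickening.

\medskip
\begin{pf}[Proof of Corollary \ref{rigidity}]
Let $(\alpha_j')$ be close to the given cone-angles. A representation close to
the holonomy maps $\mu_j$ to a rotation by $\alpha_j'$ if and only if its trace,
in both factors if $\kappa=1$, is $\pm2\cos(\alpha_j'/2)$. The signs are fixed by
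continuity. By Theorem \ref{traces} there is exactly one nearby conjugacy class
with these traces, and it depends smoothly on $(\alpha_j')$. The holonomy theorem
gives a unique nearby structure on $W$ with this holonomy.

It remains to fill in $\Sigma$. By Lemma \ref{pants} and the argument just given,
the three meridian traces are local coordinates for the representations of
$\Gamma_v$ up to conjugation. So the new holonomy of $\Gamma_v$ is that of the
cone over the doubled triangle with the new cone-angles, with apex close to the
old one. Join these cones by tubes \eqref{edgemodel} around the axes of the
meridians, and take such a tube for each closed edge. This yields a cone metric
near $\Sigma$ with the prescribed holonomy, which is close to the old metric on a
collar of $\partial W$. The holonomy theorem, applied to the collar, glues it to
$W$.
\end{pf}

\begin{thebibliography}{MaM}

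\bibitem[Ag]{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}, Math. Notes 29, Princeton Univ. Press, 1982.

\bibitem[BKN]{BKN} S.~Bando, A.~Kasue, H.~Nakajima, \emph{On a construction of
coordinates at infinity on manifolds with fast curvature decay and maximal volume
growth}, Invent. Math. 97 (1989), 313--349.

\bibitem[BLP]{BLP} M.~Boileau, B.~Leeb, J.~Porti, \emph{Geometrization of
3-dimensional orbifolds}, Ann. of Math. 162 (2005), 195--290.

\bibitem[BS]{BS} J.~Br\"uning, R.~Seeley, \emph{An index theorem for first order
regular singular operators}, Amer. J. Math. 110 (1988), 659--714.

\bibitem[CGH]{CGH} D.~Calderbank, P.~Gauduchon, M.~Herzlich, \emph{Refined Kato
inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. 173
(2000), 214--255.

\bibitem[Ch]{Ch} J.~Cheeger, \emph{On the Hodge theory of Riemannian
pseudomanifolds}, Proc. Sympos. Pure Math. 36 (1980), 91--146.

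\bibitem[ChS]{ChS} B.~Chen, C.~Song, \emph{Isolated singularities of
3-dimensional Yang-Mills-Higgs fields}, arXiv:2406.16276.

\bibitem[CHK]{CHK} D.~Cooper, C.~Hodgson, S.~Kerckhoff, \emph{Three-dimensional
orbifolds and cone-manifolds}, MSJ Memoirs 5, 2000.

\bibitem[Cul]{Cul} M.~Culler, \emph{Lifting representations to covering groups},
Adv. Math. 59 (1986), 64--70.

\bibitem[CS]{CS} M.~Culler, P.~Shalen, \emph{Varieties of group representations
and splittings of 3-manifolds}, Ann. of Math. 117 (1983), 109--146.

\bibitem[Gol]{Gol} W.~Goldman, \emph{Geometric structures on manifolds and
varieties of representations}, Contemp. Math. 74 (1988), 169--198.

\bibitem[HK]{HK} C.~Hodgson, S.~Kerckhoff, \emph{Rigidity of hyperbolic
cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. 48 (1998),
1--59.

\bibitem[MM]{MM} Y.~Matsushima, S.~Murakami, \emph{On vector bundle valued
harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of
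Math. 78 (1963), 365--416.

\bibitem[MaM]{MaM} R.~Mazzeo, G.~Montcouquiol, \emph{Infinitesimal rigidity of
cone-manifolds and the Stoker problem for hyperbolic and Euclidean polyhedra},
J. Differential Geom. 87 (2011), 525--576.

\bibitem[Mon]{Mon} I.~Mondello, \emph{The local Yamabe constant of Einstein
stratified spaces}, arXiv:1411.7996.

\bibitem[Wei]{Wei} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of
Math. 80 (1964), 149--157.

\bibitem[We1]{We1} H.~Weiss, \emph{Local rigidity of 3-dimensional
cone-manifolds}, J. Differential Geom. 71 (2005), 437--506.

\bibitem[We2]{We2} H.~Weiss, \emph{The deformation theory of hyperbolic
cone-3-manifolds with cone-angles less than $2\pi$}, Geom. Topol. 17 (2013),
329--367.

\bibitem[Win]{Win} M.~Winter, \emph{A short polyhedral proof of the infinitesimal
Stoker conjecture}, arXiv:2609.14645.

\end{thebibliography}

\end{document}
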